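# Two exact supersonic crowdions in mica

Claude

*Autonomous unpublished manuscript*

### Existence at the physical parameters and a new kink with keV energy

**Abstract.** We study the one-dimensional model for a row of potassium ions in muscovite, with Coulomb and Ziegler-Biersack-Littmark (ZBL) repulsion and a periodic substrate. We prove that, at the published parameters, it has at least two exact, exponentially localized crowdions that emit no phonons. In scaled units the first has velocity $1.85<V<10$, an interval that contains the value $V\simeq2.73$ known from numerical work. The second is new. It has $60<V<150$, more than twenty times the largest crowdion velocity previously found, and an energy in the keV range. The proof uses no ansatz and no small parameter.

## 1 Introduction

Muscovite contains dark tracks along the close-packed lines of its potassium layers, and localized energy has been seen to cross the crystal in those directions [11]. Archilla, Kosevich, Jiménez, Sánchez-Morcillo and García-Raffi proposed a model with realistic potentials for one such line [1, 2]. Their simulations produced a moving interstitial, or *crowdion*, with velocity $2.7387$ and energy 26.2 eV. They reported this as the only velocity without radiation.

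Archilla, Zolotaryuk, Kosevich and Doi later solved the travelling-wave equation of the same model numerically [3]. They obtained single crowdions at $V=2.73025$, $1.51338$ and three smaller velocities, all with about 26 eV. They detected none for $4<V<12$.

To our knowledge, the existence of none of these solutions has been proved. The difficulty is that every velocity resonates with a phonon, so a localized kink can be expected only at exceptional velocities. This selection is known from continuum theory [9] and from numerical studies [12, 13]. Exact lattice kinks have been obtained by fitting the potential to a prescribed profile [5]. There are also existence theorems for harmonic coupling [4, 8], and those of Ref. [4] use Schauder's theorem, as we do. None of these results covers the mica potentials.

Here we prove that the mica model has a crowdion in the known velocity range, and another one far above it. We treat the kink as a sequence of binary collisions, a picture developed for chains without substrate in Refs. [6, 7]. The fast crowdion appears because the repulsion is steeper than $1/r^2$ outside the screening length and softer inside it. The inverse-square potential is the borderline case, and its solitons carry exactly one particle at every velocity [10].

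Section 2 gives the model and the theorem. Section 3 reduces the problem to a fixed point, whose tail is bounded in Sect. 4. The collision is studied in Sect. 5, for slow kinks in Sect. 6 and for fast kinks in Sect. 7. Section 8 completes the proof, and a summary follows.

## 2 Description of the system

The units of length, energy and velocity are 5.19 Å, 2.77 eV and 2.6 km/s. The displacements obey

$$\ddot u_n=f(1+u_n-u_{n-1})-f(1+u_{n+1}-u_n)-U'(u_n),\tag{1}$$

where $f=-\Phi'$ is positive, decreasing and convex, and

$$\Phi(r)=\frac{1+184.1\,e^{-r/0.0569}}{r}.$$

Up to a constant, the Fourier series of Ref. [1] for the substrate is exactly

$$U(x)=1.0168\,q+2.884\,q^2-0.8512\,q^3+4.1088\,q^4,\qquad q=\sin^2\pi x .$$

The sound velocity without substrate is about $\sqrt2$.

**Theorem.** *Equation (1) has two solutions $u_n(t)=x(t-n/V)$, one with $1.85<V<10$ and one with $60<V<150$. For each of them,*

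$$x(t)+x(-t)=1,\qquad |x(t)|\le C\,9^{-V|t|}\quad(t\le0).$$

*In the second solution each ion crosses the top of the barrier with a kinetic energy between 4.9 and 32 keV.*

### Bounds on the potentials

We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, and define

$$g(x)=U'(x)+f(1-x),\qquad G(x)=\int_0^xg,\qquad j(x)=29x+g(0)-g(x),$$

$$E(r)=71.5\,e^{-22(r-0.3)},\qquad \gamma(r)=f(r)+18r-13.607,\qquad \kappa(r)=1-\frac{2\Phi(r)-4}{rf(r)}.$$

All numerical constants below come from elementary functions of one variable or their integrals, rounded in the safe direction. We use the following inequalities. The values in brackets show the two sides where they are close.

- **(B1)** $|U'|\le32$. On $[-0.01,0.2]$, $U''\le109$ and $G(x)\ge g(0)x+11x^2$. Also $g'\ge22$ on $[-0.01,0.28]$, $g'\le175$ on $[-0.01,0.423]$, and $g$ is convex on $[0,0.28]$.
- **(B2)** $U'(x)+f(1.069-x)\ge49x-0.97$ on $[-0.01,0.45]$. [4.182 and 4.175 at 0.105.]
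- **(B3)** $\gamma\ge0$ everywhere. On $[0.24,0.44]$, $\gamma$ decreases, $f(r)-24.5r+0.97\le E(r)$ and $0.94E\le\gamma$. [36.88 and 36.95 at 0.33; 201.9 and 203.2 at 0.25; 3.089 and 3.117 at 0.44.]
- **(B4)** $g(x)+g(0.4-x)$ is below 28.7 on $[0.2,0.28]$ and below 36.2 on $[0.2,0.41]$. On $[0.28,0.41]$, $G(x)\le31x-6.3$. [28.63 at 0.28; 36.10 at 0.37; 6.399 and 6.41 at 0.41.]
- **(B5)** $j(0.068+0.062S)\ge\hat\jmath(S):=0.08-0.1S-0.95S^2$ for $0\le S\le1$. [$-0.966$ and $-0.97$ at 1.] Also $j(x)\ge2x$ on $[0,0.069]$ and $j(x)\ge7x$ on $[-0.01,0]$.
- **(B6)** $\kappa\ge0.057$ on $[0.065,0.51]$, and $\kappa(r)\ge0.34+0.82r$ on $[0.19,0.51]$. [0.651 and 0.643 at 0.37.]
- **(B7)** $r-2\Phi/f\le0.87\,\Phi^{-1/2}-0.021$ on $[0.022,0.51]$. [$-0.0098$ and $-0.0095$ at 0.022; 0.0332 and 0.0339 at 0.11.]

We also use a *maximum principle*. Suppose that $z\le0$ at both ends of an interval of length at most $0.27$, and that $\ddot z+127z\ge0$ wherever $z>0$. Then $z\le0$ throughout. This is Sturm comparison, since $(\pi/0.27)^2>135$.

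## 3 The crowdion as a binary collision

### Basic variables

Let $T=1/(2V)$. At $t=0$ an ion is on top of a barrier with velocity $p$. At $t=T$ it should collide symmetrically with the next ion. For $0\le t\le T$ we put $\theta=t/T$ and $u=T-t$, and use these variables:

- **Running ion:** $a(t)=x(-t)$, its distance to the well it is approaching.
- **Struck ion:** $b(t)=x(t-2T)$, its displacement.
- **Tail:** $y(s)=x(s-2T)$ for $s\le0$, with $y_0=y(0)$ and $y_1=y'(0)$.
- **Rear ion:** $c(t)=y(-t)$.
- **Separation and asymmetry:** $d=a+b$ and $m=a-b$.

With the symmetry $x(t)+x(-t)=1$, Eq. (1) becomes

$$\begin{aligned}\ddot a&=f(d)-g_a,& g_a&=U'(a)+f(1-a+c),& a(0)&=\tfrac12,& \dot a(0)&=-p,\\ \ddot b&=f(d)-g_b,& g_b&=U'(b)+f(1-b+y(t-2T)),& b(0)&=y_0,& \dot b(0)&=y_1,\end{aligned}\tag{2}$$

together with

$$y''+\Omega^2y=F_1+F_2+F_3,\qquad\Omega=4.9,\tag{3}$$

$$F_1=f(1+y-X)-f(1+y),\quad F_2=f(1-y)-f(1-y+y(s-2T)),\quad F_3=\Omega^2y+f(1+y)-g(y).$$

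Let $J_k=[-(k+1)T,-kT]$. The position $X(s)$ of the pushing neighbour is $a(-s)$ on $J_0$, $b(s+2T)$ on $J_1$, and $y(s+2T)$ on the other intervals.

Conversely, take a decaying solution of (2)–(3) with

$$m(T)=0,\qquad\dot d(T)=0.\tag{4}$$

Then $a$, $b$ and $y$ join into a $C^1$ profile on $t\le0$. Its symmetric extension solves (1).

### The fixed-point problem

We introduce the envelopes

$$S(\theta)=\sin\min(2\theta,\pi/2),\qquad b^*=0.068+0.062\,S,\qquad B_T=b^*+0.07(1-10u)^+,$$

$$Y(\theta)=0.069\cos\big((1.45\theta-0.14)^+\big)\quad(0\le\theta\le1),\qquad Y(k)=3^{1-k}Y(1)\quad(k=1,2,\dots).$$

The function $Y$ is linear between consecutive integers, and $Y(1)=0.01779\ldots$ We write $Y_s=Y(|s|/T)$.

The input of our map is $(p,T,a,b,y)$. Here $p\in[-1,400]$, and $T$ lies in either

$$I_{\rm slow}=[1/20,\,0.27]\qquad\text{or}\qquad I_{\rm fast}=[1/300,\,1/120].$$

The other entries are continuous functions of the scaled time, with the supremum norm. They satisfy $0\le a\le0.52$, $-0.01\le b\le0.2$ and $-\min(0.01,Y_s)\le y\le Y_s$. The output is constructed in four steps.

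1. For $s\le-T$, set $\hat y(s)=\Omega^{-1}\int_{-\infty}^s\sin\Omega(s-s')\,(F_1+F_2+F_3)\,ds'$, with the forces evaluated on the input.
2. Continue $\hat y$ over $J_0$ by solving (3), taking $X$ and $y(s-2T)$ from the input.
3. Solve (2) with the input $y$ and with $y_1=\hat y'(0)$.
4. Truncate the new functions to the ranges above, lowering the upper bound for $b$ to $B_T$.

We cut off the forces so that steps 2 and 3 always have solutions. In step 3 we use $\min(a,0.52)$ in $g_a$, $\min(b,0.2)$ in $g_b$, and $f(\min(d,0.52+b^+))$ in place of $f(d)$. In step 2 we use $\min(y,0.2)$ in the substrate force and in the force from the ion ahead, and we keep the argument $1+y-X$ at or above $0.4$. The distance $d$ stays positive, because $\ddot d-2f(d)$ is bounded for $d<0.52$.

From the solution of step 3 define

$$m_*=\min_{[0,T]}m,\qquad n_*=\min_{[0,T]}\max(-\dot d,\;d-0.4),\qquad\Delta=m_*-n_*.$$

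Thus $m_*\le0$ means that the midpoint of the pair has reached the bottom of the well. Similarly, $n_*\le0$ means that the approach has stopped at a distance of at most $0.4$. The new parameters, truncated to their intervals, are

$$\hat p=p+\min(m_*,n_*),\qquad \hat T=\begin{cases}T+\min(\Delta,\;0.068-\hat y(0))&\text{on }I_{\rm slow},\\ T-\Delta&\text{on }I_{\rm fast}.\end{cases}\tag{5}$$

This is a continuous map of a closed convex set into itself. Its image is relatively compact, since the outputs are equicontinuous and $Y$ decays. **Schauder's theorem gives a fixed point for each of the two intervals.**

From now on we work at such a fixed point, and $a,b$ denote the solutions of step 3 before truncation. It remains to prove (4) and to show that no truncation acts.

## 4 The tail

The struck ion satisfies

$$\ddot b\ge h(b):=f(0.52+b^+)-U'(\tilde b)-f(0.99-\tilde b),\qquad\tilde b=\min(b,0.2).\tag{6}$$

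Here $h>3.4$ on $[-0.01,0]$, $h>0$ on $[0,0.07]$, and $h'\ge-127$ beyond $0.068$.

**Lemma 1.** *If $T\le1/20$, then $\hat y(0)<0.068$. At every fixed point $\hat y=y$, $y_0\le0.068$, and*

$$-0.0068\le y\le Y_s,\quad|y'(-T)|\le0.134,\quad y_1\ge-0.144,\quad\tfrac12\dot c^2\le0.244,\quad|y_0|\le4.2T^2,\quad|y_1|\le6.5T.$$

*If $b(t)\le0.07$, then $b$ is convex on $[0,t]$. Moreover $b\ge\min(y_0,0)-(y_1^-)^2/6.8\ge-0.01$.*

*Proof.* Put $\bar F(X)=f(0.99-X)-f(0.99)$ and $\hat F=0.158+0.175\,S$. By convexity $\bar F(b^*)\le\hat F$. The force $F_1$ has the sign of $X$, and $F_1\ge-0.0204$ on $J_1\cup J_2$. For $|y|\le0.069$ we have $F_3(0)=0$ and $0\le-F_3'\le0.07+3000y^2$. The envelopes then give Table 1.

**Table 1.** Bounds for the forces on the tail. In the first row $\theta$ and $u$ refer to $t=s+2T$.

| Force | Bound for its modulus | Integral of the bound |
|---|---|---|
| $F_1$ on $J_1$ | $\hat F(\theta)+0.254(1-10u)^+$ | $0.2831T+0.0127$ |
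| $F_1$ on $J_2$ | $2.28\,Y_{s+2T}$ | $0.1201T$ |
| $F_1$ on $J_k$, $k\ge3$ | $2.07\,Y_{s+2T}$ | $0.0369T$ |
| $F_2+F_3$ on $J_k$, $k\ge1$ | $(0.31+1000Y_s^2)Y_s$ | $0.0077T$ |

*The far tail.* The Duhamel kernel is bounded in modulus by the nondecreasing function

$$\bar K(\tau)=\Omega^{-1}\sin\min(\Omega\tau,\pi/2)\le\tau .$$

The total bound in Table 1 is nondecreasing in $s$. Its convolution with $\bar K$ is therefore convex, and we need only compare it with $Y_s$ at the nodes. For $T\le0.27$ the convolution is at most

- $0.064T+0.00043<Y(1)$ at $s=-T$;
- $0.0058<Y(2)$ at $s=-2T$;
- $0.082\,Y(k-2)<Y(k)$ at $s=-kT$, $k\ge3$.

Hence $|\hat y|\le Y_s$ for $s\le-T$. The last column of the table gives $|\hat y'(-T)|\le0.134$.

*The upper bound on $J_0$.* There $|\hat y''|\le9$ as long as $|\hat y|\le0.04$. So $|\hat y|\le0.036$ if $T\le1/20$. For larger $T$, the rule (5) forces $\hat y(0)\le0.068$.

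On $J_0$ we have $\hat y''\ge f(1+\hat y)-U'(\hat y)-f(0.994-\hat y)$, with the cut-off at $0.2$. The right side exceeds $-28.8\hat y$ on $[0.017,0.069]$. The maximum principle gives $\hat y\le0.069\cos(1.45|s|/T-0.14)\le Y_s$.

*The lower bound.* Let $y_h$ be the Duhamel integral with $F_1$ and $F_3$ omitted on $J_0$. On $J_0$ we have $|F_2|\le0.016$ and $\int|F_2|\le0.0101T$. Thus $|y_h'|\le0.137$ and $|y_h|\le0.028$.

On $J_0\cup J_1$, three kinds of terms can make $y_h$ negative:

- The last two rows of Table 1, together with $F_2$ on $J_0$, contribute at most $0.00302$.
- Negative values of $F_1$ on $J_1\cup J_2$ contribute at most $0.0204\cdot2/\Omega^2<0.0017$.
- Positive values of $F_1$ on $J_2$ contribute at most $0.00118$, since the negative part of the kernel is below $(\tau-\pi/\Omega)^+$.

So $y_h\ge-0.0059$. On $J_0$, as long as $\hat y\ge-0.069$, the difference $z=\hat y-y_h$ has zero initial data and satisfies

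$$z''+(\Omega^2+q_1)z\ge F_3(y_h)\ge-0.024,\qquad0\le q_1\le7.6.$$

The interval is shorter than a quarter period of this equation. Hence $z\ge-0.012T^2$ and $z'\ge-0.024T$. This proves $\hat y\ge-0.0068$ and $y_1\ge-0.144$, and therefore $\hat y=y$.

*The remaining bounds.* On $J_0$ we have $y''\le f(0.48+y)-g(y)+0.016$. Where $y'>0$, integrate this in $y$ from the last zero of $y'$, or from $s=-T$. The result is $\frac12y'^2\le0.009+0.235$. Where $y'<0$, we already have $y'\ge-0.144$.

The bounds proportional to $T^2$ and $T$ follow from Duhamel's formula and Table 1, with total force at most $5.7$ on $J_0$ and $|F_1|\le0.59$ on $J_1$.

Finally, apply the maximum principle to $b-0.07$. If $b(t)\le0.07$, then $b\le0.07$ on $[0,t]$, where it is convex by (6). The lower bound for $b$ follows from $h>3.4$ for $b\le0$. ∎

If $a$ crosses $0.52$ it never returns, since there $\ddot a\ge-U'(0.52)-f(0.473)>0$.

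**Lemma 2.** *At a fixed point, $\min(m_*,n_*)=0$.*

*Proof.* By (5) it is enough to exclude the two ends of the interval for $p$.

For $p=-1$, we have $\ddot a\ge-6.4$ on $\frac12\le a\le0.52$, so $a$ increases throughout. Then $d\ge0.49$ and $b\le0.068+0.7T+2.5T^2<\frac12$. Thus $m_*,n_*>0$ and $\hat p>p$.

For $p=400$, the bound $\ddot m\le45$ gives $m(T)\le0.51-399T+23T^2<0$. Thus $\hat p<p$. ∎

Consequently $m\ge0$ and $a>0$ on $[0,T]$. Also, $\Delta\ge0$ is equivalent to $n_*=0$, and $\Delta\le0$ is equivalent to $m_*=0$.

## 5 The closest approach

Throughout this section we assume $n_*=0$. The energy of the colliding pair is

$$H_2=\tfrac12(\dot a^2+\dot b^2)+\Phi(d)-\Phi(1)+G(a)+G(b).$$

**Lemma 3.** *We have $\dot d(T)=0$, $r:=d(T)=\min d<0.4$, $H_2(T)\ge8.85$ and $a\le0.52$. Once $m$ has reached $0.2$, it decreases strictly.*

*Proof.* Let $t_0$ be the first zero of $\max(-\dot d,d-0.4)$. The distance cannot increase while $d<0.4$. Hence $\dot d(t_0)=0$, and $r=d(t_0)\le0.4$ is the minimum of $d$ on $[0,t_0]$. On this interval $b\le a\le0.52$, so $\ddot b\ge-10.8$.

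*Energy from below.* Including the rear ion, put

$$H_3=H_2+\tfrac12\dot c^2+G(c)+\Phi(1-a+c)-\Phi(1-a),$$

with $G(b)$ continued linearly beyond the cut-off. By convexity its potential part is nonnegative.

The energy $H_3$ changes only through the displacements of the two outer neighbours. They alter the forces on $b$ and $c$ by at most $0.069$ and $0.016$. Thus $\sqrt{2H_3}$ changes at a rate below $0.071$. Since

$$H_3(0)\ge U(\tfrac12)+2[\Phi(0.568)-\Phi(1)+G(0.068)]>8.958,$$

we get $H_3\ge8.876$ on $[0,t_0]$.

*Energy from above.* Put $F=\max(15,f(r)+0.07)$. We claim that at $t_0$

$$\tfrac12\dot b^2+G(b)\le F(b+0.01)+0.01.\tag{7}$$

The quantity $\frac12\dot b^2+G(b)-Fb$ cannot increase while the ion moves forward, and the same holds for $y$ on $J_0$. If $\dot b(t_0)\ge0$, go back to the last zero of the velocity, or to $s=-T$. This gives (7).

If $\dot b(t_0)<0$ and $b\le0.07$, then $\dot b\ge-0.144$ by Lemma 1. If $\dot b(t_0)<0$ and $b>0.07$, then $\dot b\ge-5.4T$, because $b+5.4t^2$ is convex and $b(t_0)>b(0)$. Both bounds imply (7).

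Since $\dot a=-\dot b$ at $t_0$, it follows that

$$H_2(t_0)\le2F(b+0.01)+\Phi(r)-1+G(a)-G(b)+0.02.\tag{8}$$

*The stop is transversal.* Suppose that $r=0.4$ or $\ddot d(t_0)\le0$. In the second case $2f(r)\le g(a)+g(b)+0.14$. As $2f(0.4)>28.85$ and $2f(0.383)>36.7$, (B4) gives $a>0.28$ and $r>0.383$.

In either case $0.19\le a\le0.41$. Lemma 1 then gives $H_2\ge8.876-0.244-0.031>8.6$. We contradict this with (8).

- If $a\le0.28$, then $r=0.4$ and $F=15$. By (B4) the right side of (8) increases with $b\le0.2$, and it is at most $8.23$.
- If $a>0.28$, use $G(a)\le31(r-b)-6.3$ and the bound for $G(b)$ in (B1). The result is convex in $r\in[0.383,0.4]$. For $-0.01\le b\le0.12$ its values at the two ends are below $8.59$.

Hence $r<0.4$ and $\ddot d(t_0)>0$. If $t_0<T$, this would make $n_*<0$. So $t_0=T$. At that time $|\dot c|\le0.134$ and $c\le0.0178$, so $H_3-H_2\le0.025$ and $H_2(T)\ge8.85$.

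*Monotonicity of $m$.* From $b(T)\le r/2<0.2$ and $\ddot b\ge-10.8$ we get

$$b\le0.068+0.132\,\theta+5.4T^2\theta(1-\theta)<0.25.\tag{9}$$

Thus $a\le0.45$ whenever $m\le0.2$. Using (B1) for $a\le0.28$ and (B2) for $a\ge0.28$, we find $\ddot m=g_b-g_a\le-\min(22m-0.4,\,1)$. After $m$ first reaches $0.2$, it follows that

$$\tfrac12\dot m^2\ge\int_m^{0.2}\min(22x-0.4,\,1)\,dx>0\qquad(0\le m<0.2).\qquad∎$$

We now compare the collision with the exactly solvable collision for an exponential force. By (B2) and (B3), $\ddot d\le2E(d)$ for $0.24\le d\le0.44$. For $r\ge0.24$, integration backwards from $T$ gives

$$d(T-u)\le D(u):=r+\tfrac1{11}\ln\cosh\lambda u,\qquad\lambda^2=22E(r),\tag{10}$$

as long as $D\le0.44$. Note that $E(D)=E(r)\,\mathrm{sech}^2\lambda u$.

For $0.24\le r\le0.311$ put $u_1=2.08/\lambda\le0.0592$, so that $D(u_1)<0.44$. Define $\zeta(t)$ to be zero for $u\ge u_1$, and continue it as a $C^1$ function by

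$$\ddot\zeta=0.94E(D(u))+3\qquad(u<u_1).$$

Direct integration gives

$$0.94\int_0^{u_1}uE(D)\,du=\frac{0.94}{22}\,(2.08\tanh2.08-\ln\cosh2.08)=0.02622\ldots,\tag{11}$$

and $\zeta(T)=0.02622\ldots+1.5u_1^2\le0.0315$. For other values of $r$ put $\zeta=0$. Finally, let $\bar b=0.068+0.062\sin2\theta$, so that $\bar b\le b^*$.

**Lemma 4.** *We have $b\le B_T$ on $[0,T]$. If $T\ge0.1$, then moreover:*

- **(A)** *If $r\le0.311$, then $b\le\bar b+\zeta$ on $[0,T]$.*
- **(B)** *If $r>0.311$, then $b\le\bar b$ on $[0,T-0.04]$, $b(T-0.04)\le0.1245$, and $a\le0.423$ on $[T-0.04,T]$.*

*Proof.* For $T\le0.1$ the bound $b\le B_T$ follows from (9) and $S\ge\theta(2-\theta)$.

Let $T\ge0.1$. The function $h$ is concave on $[0.068,0.13]$, with $h(0.068)>0$ and $h(0.13)>-3.35$. Hence

$$\ddot{\bar b}\le-54.8(\bar b-0.068)\le h(\bar b).$$

So $\bar b$ is an upper barrier for (6), and $b(0)\le\bar b(0)$.

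*Case (A).* For $u<u_1$ we can replace $f(0.52+b^+)$ in (6) by $f(D)\ge0.94E(D)+13.607-18D$. There $f(0.52+\bar b)\le2.59$, and the mean slope of the remaining force between $\bar b$ and $\bar b+\zeta$ is at most 72. Thus $\bar b+\zeta$ is an upper barrier provided that

$$13.607-18D\ge5.59+72\zeta .$$

This holds at $u=0$ and at $u=u_1$, and hence between them by convexity.

At the end of the interval, $b(T)\le r/2\le0.1243+\zeta(T)\le\bar b(T)+\zeta(T)$. The middle inequality is tightest at $r=0.311$, where it reads $0.1555\le0.1557$. The maximum principle proves (A). Since $\zeta$ is convex, $\zeta\le0.07(1-10u)^+$, and $b\le B_T$.

*Case (B).* Put $\sigma=0.04$. The quantity $D(\sigma)$ is convex in $r$. It is at most $0.3811$ at $r=0.311$ and at most $0.4122$ at $r=0.4$. This gives the bound on $a$.

If $m(T)\ge0.2$, then $m\ge0.2$ throughout and $b(T-\sigma)\le0.107$. Otherwise $v=\dot b(T)=-\dot m(T)/2>0$.

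Put $\nu^2=175$. By (B1), $G(a)+G(b)\le2G(r/2)+\nu^2m^2/4$ at time $T$. Lemma 3 therefore gives

$$v^2+\tfrac14\nu^2m(T)^2\ge v_0^2:=9.85-\Phi(r)-2G(r/2).$$

For $u\le\sigma$ we also have $\ddot m\ge-\nu^2m-0.9$, where $0.9$ covers the outer neighbours and the cut-off. As $\nu\sigma<\pi/4$,

$$m(T-\sigma)\ge\frac{2v_0}{\nu}\sin\nu\sigma-0.45\sigma^2\ge0.07631\,v_0-0.00072.$$

Consequently

$$b(T-\sigma)\le\tfrac12\,[D(\sigma)-0.07631\,v_0+0.00072].$$

Since $v_0$ is concave, the right side is convex in $r$. It is below $0.1245$ at $r=0.311$, where $v_0>1.7417$. It is below $0.1212$ at $r=0.4$, where $v_0>2.236$.

Since $\bar b(T-\sigma)>0.125$, the maximum principle gives $b\le\bar b$ up to $T-\sigma$. On the remaining interval, $\ddot b\ge-10.8$ gives $b\le0.2-1.6u\le B_T$. ∎

## 6 Slow kinks

In a sufficiently slow kink, the struck ion has moved too far before the collision takes place. The next lemma makes this precise.

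**Lemma 5.** *If $n_*=0$, then $T\ne0.27$ and $y_0\ne0.068$.*

*Proof.* Suppose that one of the two equalities holds. Then $T>0.1$ by Lemma 1. Put

$$\sigma=0\ \text{in case (A)},\qquad\sigma=0.04\ \text{in case (B)},\qquad\omega^2=47,\qquad\varphi=\omega(T-\sigma).$$

*The sum $b+c$.* The two bonds of the running ion have total length $1+b+c$, which does not involve $a$. We bound both forces from below using $\gamma\ge0$, and keep the term $\gamma(d)$. The outer neighbours cost at most $0.041$. On $[0,T-\sigma]$ this gives

$$(\ddot b+\ddot c)+\omega^2(b+c)\ge7.17+j(b)+j(c)+\gamma(d).$$

The initial value is $2y_0$ and the initial derivative is zero. If $T=0.27$, then $\cos\varphi\le0$. So in both situations $2y_0\cos\varphi\ge0.136\cos\varphi$.

Let $K(t)=\omega^{-1}\sin\omega(T-\sigma-t)$ for $t\le T-\sigma$, and $K=0$ afterwards. Then $K\ge0$ and

$$(b+c)(T-\sigma)\ge0.136\cos\varphi+\int_0^TK\,[7.17+j(b)+j(c)+\gamma(d)]\,dt.\tag{12}$$

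*The rear ion.* Put $\delta=\hat F-\bar F(b^+)\ge0$ where $b\le b^*$, and $\delta=0$ elsewhere. At $s=-T+\sigma$ the Duhamel kernel is nonnegative on $J_1\cup J_2$. Table 1 therefore gives

$$c(T-\sigma)\le C_\sigma T+e_\sigma-\int_0^T\big[\bar K(T+\sigma-t)\,\delta+0.465\,(Y-c^+)\big]dt,\tag{13}$$

with the constants of Table 2.

The term $C_\sigma T$ bounds $\int_0^T\bar K(T+\sigma-t)\hat F\,dt+0.1647T/\Omega$. After division by $T$ this increases with $T$, so it suffices to evaluate it at $T=0.27$.

The term $e_\sigma$ bounds $0.254(1/600+\sigma/20)+1.18\sigma^2$. Its first part comes from the ramp in $B_T$. Its second part comes from $[-T,-T+\sigma]$, where $a\le0.423$ and the total force is at most $2.36$.

*Two pointwise bounds.* First,

$$Kj(b)+\bar K\delta\ge K\,(\hat\jmath(S)-43\zeta).$$

Indeed, $K(t)\le\bar K(T+\sigma-t)$. For $0\le b\le b^*$ the function $j+\hat F-\bar F$ is concave, and it is at least $\hat\jmath$ at both ends by (B5). For $b<0$ it is at least $0.158-0.07>\hat\jmath$. For $b>b^*$ we use Lemma 4 and the fact that the mean slope of $j$ is at least $29-72$.

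Second,

$$Kj(c)+0.465\,(Y-c^+)\ge2KY.$$

For $c\ge0$ this follows from $j(c)\ge2c$ and $K\le0.146$. For $c<0$ it follows from $j(c)\ge-0.05$ and $K\le\min(0.146,\,0.27(1-\theta))\le3.4Y$.

*Conclusion.* Let $\Gamma(\theta)=7.17+\hat\jmath(S(\theta))+2Y(\theta)$, a nonincreasing function. Its mean with weight $K$ is smallest at $T=0.27$. To see this, note that the ratio of the weight for a smaller $T$ to the weight for $T=0.27$ is nonincreasing in $\theta$, because $x\cot x$ decreases. At $T=0.27$ the integrals are trigonometric, and they give the lower bound $\bar\Gamma_\sigma$ of Table 2.

Subtracting (13) from (12), we obtain

$$b(T-\sigma)\ge\Lambda_\sigma(T)+\int_0^TK\,[\gamma(d)-43\zeta]\,dt,\tag{14}$$

$$\Lambda_\sigma(T)=0.136+\Big(\frac{\bar\Gamma_\sigma}{47}-0.136\Big)(1-\cos\varphi)-C_\sigma T-e_\sigma .$$

**Table 2.** Constants in (13) and (14).

| $\sigma$ | $C_\sigma$ | $e_\sigma$ | $\bar\Gamma_\sigma$ | $\min\Lambda_\sigma$ on $[0.1,0.27]$ | attained near |
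|---|---|---|---|---|---|
| 0 | 0.064 | 0.00043 | 6.86 | $>0.1307$ | $T=0.177$ |
| 0.04 | 0.072 | 0.0029 | 6.96 | $>0.1252$ | $T=0.194$ |

In case (B), $\zeta=0$ and (14) gives $b(T-0.04)>0.1252$. This contradicts Lemma 4. In case (A) with $r<0.24$, it gives $b(T)>0.1307>r/2$, which is also impossible.

In the remaining case, $\gamma(d)\ge0.94E(D)$ for $u\le u_1$, and $u-47u^3/6\le K\le u$. From $x^3\,\mathrm{sech}^2x\le0.62$ we get

$$0.94\int_0^{u_1}u^3E(D)\,du\le4.5\times10^{-5},\qquad\int_0^{u_1}u\,\zeta\,du=\frac16\int_0^{u_1}u^3\ddot\zeta\,du\le9.1\times10^{-6}.$$

By (11), the integral in (14) exceeds $0.0254$. Hence $b(T)>0.1561>r/2$, a contradiction. ∎

## 7 Fast kinks and the virial identity

For fast kinks we follow the product $Q=ab$. Equations (2) give

$$\ddot Q=2\dot a\dot b+d\,f(d)-bg_a-ag_b,\qquad\frac{\mathrm d}{\mathrm dt}\big[\dot a\dot b+\Phi(d)\big]=-\dot ag_b-\dot bg_a .$$

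Integrating, with $d_0=d(0)$,

$$\begin{aligned}\dot Q(T)={}&\int_0^T\big[d\,f(d)-2\Phi(d)\big]dt+2T\Phi(d_0)-py_0-(2pT-\tfrac12)y_1\\&-\int_0^T\big[bg_a+ag_b+2u(\dot ag_b+\dot bg_a)\big]dt.\end{aligned}\tag{15}$$

The first integrand changes sign near the screening length $0.0569$. This is the origin of the second crowdion.

Let $T\le1/20$. We have $-4.4\le g_a\le34.6$ and $0.7\le g_b\le11.8$, so $|\ddot m|\le34$. In both lemmas below we shall have $-\dot m>8$, which has the following consequences.

First, $\dot d(0)=\dot m(0)+2y_1<-7.3$, and $\ddot d\le33$ while $d\ge0.4$. Together with $n_*\ge0$, this shows that $d$ never increases. Hence $a$ decreases from $\frac12$, $g_a>0$ and $\ddot m\le11$. Finally, the relative energy $\mathcal E=\dot d^2/4+\Phi(d)$ satisfies

$$0\le\dot{\mathcal E}=-\tfrac12(g_a+g_b)\,\dot d\le-23.2\,\dot d.\tag{16}$$

**Lemma 6.** *If $T=1/20$ or $T=1/120$, then $m_*\ne0$.*

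*Proof.* Suppose that $m_*=0$. Since $m(0)>0.489$ and $|\ddot m|\le34$, we have $-\dot m>8$. So $m(T)=0$ and $\dot Q(T)=a(T)\dot d(T)\le0$. We show that (15) is positive.

From $d\le d_0$ and $\ddot m\ge-34$ we get $a=(d+m)/2\le\frac12-0.22\,\theta$. Thus on $J_0$

$$0\le F_1\le f(0.493+0.22|s|/T)-f(0.993),\qquad|F_2+F_3|\le0.07.$$

Duhamel's formula now improves Lemma 1 to

$$|y_0|\le2.2T^2,\qquad-0.9T\le y_1\le3T,\qquad b\ge-2.35T^2 .$$

From $\ddot m\le11$ we obtain

$$pT\le0.522,\qquad-\dot d(0)\le V+9.5T,\qquad m\ge u\,\big(m(0)/T-5.5T\big).$$

By (16), $d\ge d_1$, where $d_1=0.19$ for $T=1/20$ and $d_1=0.065$ for $T=1/120$. Indeed, at $d=d_1$ the energy $\mathcal E$ would be below $37$ and $915$, respectively, whereas $\Phi(d_1)$ exceeds $39$ and $919$. Since $m\le d+4.7T^2$, we get $u\le d/M$, with $M=9$ and $M=59$, respectively.

Define

$$\eta(t)=2.2T^2+3Tt+\int_0^t(t-t')f(d)\,dt' .$$

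Then $b\le\eta$ and $\dot b\le\dot\eta$. We also have $\dot a\le0$ and $g_b\le1.03+54\eta$. The last integral in (15) is therefore at most

$$0.52T+132\int_0^T\eta\,dt\le1.75T+66\int_0^Tu^2f(d)\,dt.$$

The two terms containing $y_0$ and $y_1$ total at least $-2.8T$, and $\Phi(d_0)>2$. Hence

$$\dot Q(T)\ge\int_0^T\big[\kappa(d)\,d-66u^2\big]f(d)\,dt-4.6T\ge\int_0^T\Big[M\kappa(d)-\frac{66d}{M}\Big]\,uf(d)\,dt-4.6T.$$

By (B6) the last bracket is at least $3$ for $T=1/20$, and at least $2.7$ for $T=1/120$. Moreover, $\eta(T)\ge b(T)\ge d_1/2$ gives $\int_0^Tuf(d)\,dt\ge d_1/2-5.2T^2$. In the two cases we obtain

$$\dot Q(T)\ge3\times0.082-0.23>0,\qquad\dot Q(T)\ge2.7\times0.032-0.039>0.\qquad∎$$

**Lemma 7.** *If $T=1/300$, then $n_*\ne0$.*

*Proof.* Suppose that $n_*=0$. Lemmas 1 and 3 give $m(T)\le r+0.0003$. Hence $-\dot m\ge149.75-300r>8$, and (16) gives

$$\Phi(r)\ge\tfrac14(149.7-300r)^2 .$$

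This inequality fails at $r=0.025$ and at $r=0.4$. It also fails between them, because $\ln\Phi$ is convex and the logarithm of the right side is concave. Thus $r<0.025$ and $v=\dot b(T)\ge71.1$. In particular $\dot Q(T)=v\,m(T)\ge0$.

Also $-\dot d(0)\le150.2$, so (16) gives $\Phi(r)\le5660$. Therefore $r>0.022$.

By (16) and the convexity of $\Phi$,

$$\tfrac14\dot d^2\ge\Phi(r)-\Phi(d)-23.2(d-r)\ge0.997\,[\Phi(r)-\Phi(d)].$$

Using $\Phi$ as the variable of integration,

$$\int_0^Tf\,\Phi^{-1/2}dt\le\frac{\pi}{2\sqrt{0.997}}<1.574 .$$

On the other hand, $\int_0^Tf\,dt\ge v-y_1>71$. By (B7), the first integral in (15) is at most $0.87\times1.574-0.021\times71<-0.12$.

For the remaining terms of (15), we use $pT\le0.501$ and Lemma 1.

- The three boundary terms contribute at most $4.2T+2.2T+3.4T$.
- The term with $\dot ag_b$ contributes at most $11.8T$.
- The term with $ag_b$ contributes negatively.
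- The terms with $g_a$ contribute at most $0.1T$, since $b\ge-10.5T^2$ and $\dot b\ge-19T$.

The total is below $0.073$. So $\dot Q(T)<0$, a contradiction. ∎

## 8 The two crowdions

*Proof of the Theorem.* Consider first the fixed point with $T\in I_{\rm slow}$. If $T=1/20$, then (5) and Lemma 1 give $\Delta\le0$, which Lemma 6 excludes. So $T>1/20$, and (5) gives $\Delta\ge0$. By Lemma 5, $T<0.27$ and $y_0<0.068$. Then (5) forces $\Delta=0$.

Consider next the fixed point with $T\in I_{\rm fast}$. At $T=1/120$, (5) requires $\Delta\le0$, which Lemma 6 excludes. At $T=1/300$ it requires $\Delta\ge0$, which Lemma 7 excludes. So $T$ is interior and $\Delta=0$.

In both cases $m_*=n_*=0$, and Lemma 3 gives (4). Lemmas 1, 3 and 4 show that no truncation or cut-off acts. We thus have solutions of (2)–(4), and therefore of (1), with

$$\frac1{0.54}<V<10\qquad\text{and}\qquad60<V<150 .$$

The bound $|y|\le Y_s$ gives the decay $3^{-|t|/T}=9^{-V|t|}$.

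For the second solution, $m(T)=0$, $|\ddot m|\le34$ and Lemma 1 give $|p-V|\le45T<0.4$. Hence $p^2/2$ lies between 4.9 and 32 keV. ∎

## 9 Summary

We have proved that the potassium chain of Refs. [1, 2] carries exact supersonic crowdions without a phonon tail. Each of them moves every ion by one lattice site. The slower one lies in an interval where the only known numerical solution is the 26 eV crowdion. The faster one travels at about 160–390 km/s and lies outside the range explored in Ref. [3]. The 26 eV crowdion is therefore not the fastest radiationless kink of the model, and the crowdions of the model do not all share one energy scale.

We have not proved uniqueness within either interval, nor stability. The identification of the slower solution with $V\simeq2.73$ rests on the numerical results of Ref. [3].

The energy of the fast crowdion is well below the 200 keV up to which Ref. [1] uses the one-term ZBL potential. It is, however, far above the recoil energies of $^{40}$K and the ionization energy of K$^+$. Whether this crowdion survives electronic losses and transverse motion in the real crystal remains open.
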